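# Explicit local time stepping of arbitrary order under a purely local CFL condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a fully explicit integrator of arbitrary order in which every component of a sparse ODE system has its own time steps. For every linear dissipative system it is stable for all time, provided each step is small relative to its own row of the matrix and coupled components have comparable steps. The second condition can always be arranged with a constant factor more steps. The constants do not depend on the size of the system, its stiffness, the number of step sizes, or the ratio of the largest step to the smallest. We prove error estimates in terms of the local steps, including superconvergence, and extend the norm estimate to nonautonomous and nonlinear systems. The method extrapolates the right-hand side in Logg's multiadaptive discontinuous Galerkin method and repays the moments of the extrapolation error one step later.

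## 1. Introduction

Suppose component $i$ of $u'=f(t,u)$ has local Lipschitz constant $L_i$. A standard explicit method needs about $NT\max_iL_i$ component updates to advance $N$ components to time $T$. Local time stepping aims to reduce this to $N+T\sum_iL_i$ without losing stability or accuracy.

For example, consider waves on a planar mesh graded towards a corner, with element sizes $h_K\approx h\,r^{1-1/\gamma}$ at distance $r$ from it and $1<\gamma<3$. The two costs are of order $h^{-2-\gamma}$ and $h^{-3}$. The smaller one uses a number of step sizes that grows as $h\to0$.

### Previous results

**Multiadaptive Galerkin methods.** Logg [1] proves order $2q+1$ for the implicit method mdG($q$). He assumes that all steps in a time slab are comparable and that every step is small relative to the global Lipschitz constant (his (A2) and (A5)). His general bound grows exponentially with that constant. It therefore does not cover the regime above.

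**Monotone schemes.** First-order schemes for scalar conservation laws are stable under local CFL conditions. This goes back to Osher and Sanders [2]; see [3] for arbitrary levels on graphs and [4, 5] for higher-order extensions. These arguments rest on the stability of forward Euler steps, which fails for skew-symmetric systems.

**Waves.** The strongest explicit results are those of Grote, Michel and Sauter [6] and Carle and Hochbruck [7]. They are uniform in the step ratio, and concern *two rates and order two*. Higher-order and multilevel explicit methods exist [8–11], but I know of no stability proof for them under a local CFL condition. Hochbruck, Köhler and Scheifinger [12] recently noted that it is unclear how to prove stability for higher-order compositions of the second-order schemes. They reach higher order with implicit methods.

**Tent pitching.** For hyperbolic equations, space-time methods achieve local steps by using finite propagation speed and solving a system on each tent [13]. They are not integrators for a given ODE system. Explicit $s$-stage Taylor stepping within tents is proved weakly stable under $\Delta t\lesssim h^{1+1/s}$ in general [14].

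### What is new

To my knowledge, this paper gives the first explicit ODE integrator of arbitrary order that is proved energy stable under a local CFL condition, uniformly in the number of levels. The partitions need not be nested or synchronized at any intermediate time. For linear systems the only structure used is sparsity and $(Av,v)\le0$. The result thus applies to hyperbolic, dispersive and parabolic semidiscretizations with block-diagonal mass matrices, and to networks.

Repaying the integral of a coupling error is the idea of refluxing [15] and of balance correction in co-simulation [16]. For degree zero and a common step, our method is the forward-reflected, or optimistic gradient, iteration [17]. We repay $q+1$ moments. This makes the energy error quadratic in a measure of temporal roughness, which the jump dissipation of the Galerkin method turns out to control.

## 2. The method and the theorems

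Let $H=H_1\oplus\dots\oplus H_N$ be an orthogonal sum of finite-dimensional real Hilbert spaces, with norm $|\cdot|$. Let $\sim$ be a symmetric, reflexive relation on the indices, with at most $\Delta$ neighbours $j\sim i$ for each $i$. Put
$$|v|_i^2=\sum_{j\sim i}|v_j|^2 .$$
We assume that $f:[0,T]\times H\to H$ is continuous and that $f_i(t,v)$ depends only on $t$ and the $v_j$ with $j\sim i$.

Component $i$ has a partition $0=t_{i0}<\dots<t_{iM_i}=T$, with steps $I_{in}=(t_{i,n-1},t_{in}]$ of length $k_{in}$. For some $R\ge1$ we assume:

**(G)** If $i\sim j$ and the closures of $I_{in}$ and $I_{jm}$ meet, then $k_{in}\le Rk_{jm}$.

Steps of distant components, or of one component at distant times, may differ by arbitrarily large factors.

### The method

Fix $q\ge0$ and a component $i$, and drop the index $i$. Let $\mathcal P_q$ be the $H_i$-valued polynomials of degree at most $q$, **regarded as functions on all of $\mathbb R$**. Let $P_n$ be the $L^2(I_n)$ projection onto $\mathcal P_q$. The numerical solution equals $U_n\in\mathcal P_q$ on $I_n$. Write
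$$F(t)=f_i(t,U(t)),\qquad F_n=P_nF,\qquad D_n=F_n-F_{n-1},\qquad [U]_n=(U_n-U_{n-1})(t_{n-1}).$$
The starting data are the constant $U_0=U_i^0$ and a polynomial $F_0\in\mathcal P_q$. For $n\ge1$, define $U_n$ by
$$\boxed{\;([U]_n,v(t_{n-1}))+\int_{I_n}(U_n',v)=\int_{I_n}(F_{n-1},v)+\int_{I_{n-1}}(D_{n-1},v)\quad\forall v\in\mathcal P_q.\;}\tag{1}$$
The last term is omitted for $n=1$. Logg's mdG($q$) has $\int_{I_n}(F_n,v)$ on the right instead.

The left side of (1) is a rescaling of the fixed form $(y(0),v(0))+\int_0^1(y',v)$. This form is nonsingular: if it vanishes for all $v$, then $v=ty'$ gives $y'=0$, and $v=y$ gives $y=0$. Its $(q+1)\times(q+1)$ matrix does not involve $f$.

The right side uses $U$ only up to time $t_{n-1}$. So **the method is explicit** when the steps are taken in the order of their left endpoints.

As in the main theorems of [1], integrals are taken exactly. By (G), each step splits into a bounded number of intervals on which all neighbours are polynomials. If $f$ is a polynomial of fixed degree, Gauss quadrature is therefore exact with $O(1)$ evaluations of $f_i$ per step.

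### Linear systems

Errors are measured by the local quantity
$$E(u)^2=\sum_{i,n}k_{in}^{2q+1}\int_{I_{in}}|u_i^{(q+1)}|^2\,dt .$$
In Theorems 1 and 2, the positive constants $\kappa_0,c,C$ depend **only on $q,\Delta,R$**. The local CFL condition is
$$k_{in}L_i\le\kappa_0\qquad\text{for all }i,n.\tag{CFL}$$

**Theorem 1.** Let $f(t,v)=Av+\beta(t)$, where $(Av,v)\le0$ and $|(Av)_i|\le L_i|v|_i$ for all $v$. Let $u\in H^{q+1}(0,T;H)$ solve $u'=f(t,u)$. Take $U^0=u(0)$, and let $F_{i0}$ be the Taylor polynomial of $u_i'$ at $0$ of degree $q-1$ (zero if $q=0$). Assume (G) and (CFL).

(a) *Stability.* If $\beta=0$, then $\sup_t|U(t)|\le C|U^0|$.

(b) *Error.* $\sup_t|U(t)-u(t)|\le C\,E(u)$.

(c) *Superconvergence.* Define
$$\widehat U=U(T)+\sum_{l=0}^qA^lw^l,\qquad w^l_i=\int_{I_{iM_i}}\frac{(T-t)^l}{l!}D_{iM_i}(t)\,dt.$$
For every $\psi\in H$, with $\varphi(t)=e^{(T-t)A^*}\psi$,
$$|(\widehat U-u(T),\psi)|\le C\,E(u)\,E(\varphi).$$

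Thus the error has order $q+\frac12$ in the local steps at all times, and the corrected final value has the order $2q+1$ of [1]. No constant depends on $T$ or on $\|A\|$.

### General systems

Let $u\in H^{q+1}(0,T;H)$ be any comparison function, such as the exact solution or a projection of a PDE solution. Put
$$r(t)=f(t,u(t))-u'(t),\qquad g(t,y)=f(t,u(t)+y)-f(t,u(t)).$$
Let $\mathbb B=\{y:|y_i|\le\rho_i\ \forall i\}$ with $0<\rho_i\le\infty$. Let $\mu,\Lambda\ge0$, and let $\sigma\ge0$ be integrable. For $y,\tilde y\in\mathbb B$ we assume:

**(H1)** $(g(t,y)+r(t),y)\le\mu|y|^2+\sigma(t)$.

**(H2)** $|g_i(t,y)-g_i(t,\tilde y)|\le L_i|y-\tilde y|_i$ and $|g_i(t,y)-g_i(s,y)|\le L_i(\Lambda|t-s|)^{1/2}|y|_i$.

**(H3)** One of the following holds.

- *Linear case:* $g(t,\cdot)$ is linear and all $\rho_i=\infty$.
- *Nonlinear case:* $\rho_i\le R\rho_j<\infty$ for $i\sim j$; $k_{in}\le Rk_{im}$ for all $i,n,m$; and $g(t,\cdot)$ is $C^{q+1}$ with
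$$|\partial_y^mg_i(t,y)[y^1,\dots,y^m]|\le L_i\rho_i^{1-m}|y^1|_i\cdots|y^m|_i,\qquad1\le m\le q+1.$$

For an exact solution, (H1) follows from the usual one-sided Lipschitz condition. The constant $\Lambda$ measures the *relative* change of the coefficients in time. Define
$$\Theta=E(u)^2+\sum_{i,n}k_{in}\int_{I_{in}}|r_i|^2+|U^0-u(0)|^2+\sum_ik_{i1}\int_{I_{i1}}|F_{i0}-u_i'|^2 .$$

**Theorem 2.** Assume (G), (CFL) and (H1)–(H3), and put
$$\varepsilon^2=e^{C(\mu+\Lambda)T}\Big(\Theta+\int_0^T\sigma\Big).$$
In the linear case, $|U(t)-u(t)|\le C\varepsilon$ for all $t\in(0,T]$. In the nonlinear case the same bound holds at every $t$ for which
$$|U_i(s)-u_i(s)|\le c\rho_i\qquad\text{for all $i$ and }0<s\le t.\tag{2}$$
Condition (2) holds automatically up to $t=T$ if $C\varepsilon\le c\min_i\rho_i$.

### Cost

**Proposition 3.** Given any integers $m_i\ge1$, there are uniform partitions with $M_i\ge m_i$ steps that satisfy (G) with $R=2\Delta$ and $\sum_iM_i\le3\sum_im_i$.

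*Proof.* Let $\widetilde M_i=\max_jm_jR^{-\operatorname{dist}(i,j)}$, using the graph distance, and let $M_i=\lceil\widetilde M_i\rceil$. For neighbours, $\widetilde M_i\le R\widetilde M_j$. Since $R$ is an integer, $M_i\le RM_j$. At most $\Delta^l$ indices lie at distance $l$ from $j$, so
$$\sum_iM_i\le N+\sum_jm_j\sum_{l\ge0}2^{-l}\le3\sum_jm_j.\qquad\square$$

Take $m_i=\max(1,\lceil TL_i/\kappa_0\rceil)$. Then **every linear dissipative system of bounded degree has a stable explicit integrator of any prescribed order that uses $O(N+T\sum_iL_i)$ component steps.** Any $m_i$ may be increased to meet an accuracy requirement.

## 3. Estimates for one component

We prove Theorem 2 first. In Sections 3–6, $\lesssim$ hides constants depending only on $q,\Delta,R$. Put $\kappa=\max_{i,n}k_{in}L_i$, and assume $\kappa\le1$.

Fix a component and write
$$\|y\|_n^2=k_n^{-1}\int_{I_n}|y|^2,\qquad \omega_n=(t_{n-2},t_n],\qquad t_{-1}=-k_1.$$
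We use two standard facts, whose constants do not depend on $\dim H_i$.

**(P)** If $p\in\mathcal P_q$ and $\operatorname{dist}(s,I_n)\lesssim k_n$, then $k_n^l|p^{(l)}(s)|\lesssim\|p\|_n$ for all $l$.

**(T)** If $\pi$ is the Taylor polynomial of $y$ of degree $q$ at a point in the closure of an interval $\omega$, then
$$\sup_\omega|y-\pi|^2+|\omega|\int_\omega|y'-\pi'|^2\lesssim|\omega|^{2q+1}\int_\omega|y^{(q+1)}|^2.$$

Define the prediction error $\delta_n(y)=\|y-P_{n-1}y\|_n$, with $P_0y=0$. Extend $y$ by zero to $t\le0$, so that $P_0y$ is its projection on $(t_{-1},0]$. Projections reproduce polynomials, so (P) gives
$$\delta_n(y)^2\lesssim k_n^{-1}\int_{\omega_n}|y-p|^2\qquad\text{for all }p\in\mathcal P_q,\ n\ge1.\tag{3}$$

Let $z=U-u$ on $(0,T]$ and $z=0$ for $t\le0$. Let $e_n=P_nz_i$ for $n\ge1$, and $e_0=e_{-1}=0$. The proof compares three quantities: the jump, the roughness of the error, and the prediction error of the right-hand side,
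$$a_n=|[U]_n|,\qquad b_n=\delta_n(z_i),\qquad d_n=k_n\|F-F_{n-1}\|_n .$$
Let $\theta_n^2$ be the contribution of step $(i,n)$ to $\Theta$, with the starting terms assigned to $n=1$. All four sequences are zero for $n\le0$. Orthogonality and (T) give
$$\begin{gathered}b_n^2=\|z_i-e_n\|_n^2+\|e_n-e_{n-1}\|_n^2,\qquad d_n^2=k_n^2\big(\|F-F_n\|_n^2+\|D_n\|_n^2\big),\\ \sup_{I_n}|z_i-e_n|=\sup_{I_n}|u_i-P_nu_i|\lesssim\theta_n.\end{gathered}\tag{4}$$

The first lemma shows that jumps and prediction errors control the whole roughness, including the jumps of all derivatives.

**Lemma 4.** For $n\ge1$,
$$k_n\|U_n'-F_{n-1}\|_n\lesssim a_n+d_{n-1},\tag{5}$$
$$a_n+b_n\lesssim a_{n-1}+d_{n-1}+d_{n-2}+\theta_n+\theta_{n-1}.\tag{6}$$

*Proof.* Take $v=U_n'-F_{n-1}$ in (1). By (P) and (4), $k_n\|v\|_n^2\lesssim(a_n+d_{n-1})\|v\|_n$. This is (5).

Let $n\ge2$ and $y=U_n-U_{n-1}$. By (1),
$$(y(t_{n-1}),v(t_{n-1}))+\int_{I_n}(y',v)=\int_{I_n}(D_{n-1}+F_{n-2}-U_{n-1}',v)+\int_{I_{n-1}}(D_{n-1},v).$$
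By (P) and (5) at index $n-1$, the right side is $\lesssim(a_{n-1}+d_{n-1}+d_{n-2})\|v\|_n$ in absolute value. The form on the left is nonsingular, so
$$\|y\|_n\lesssim a_{n-1}+d_{n-1}+d_{n-2}.$$
Now $a_n=|y(t_{n-1})|$, and $z_i-e_{n-1}=y-(u_i-P_{n-1}u_i)$ on $I_n$. By (3) and (T), $\delta_n(u_i)\lesssim\theta_n+\theta_{n-1}$. This proves (6) for $n\ge2$.

For $n=1$, let $\pi$ be the Taylor polynomial of $u_i$ at $0$ of degree $q$, and let $y=U_1-\pi$. Then
$$(y(0),v(0))+\int_{I_1}(y',v)=(U_i^0-u_i(0),v(0))+\int_{I_1}(F_0-\pi',v).$$
By (T), $\|y\|_1\lesssim\theta_1$. Hence $a_1+b_1\lesssim\theta_1$. $\square$

For a test function $y$ that is $H^1$ on each step, define the residual
$$\operatorname{Res}_n(y)=([U]_n,y(t_{n-1}^+))+\int_{I_n}(U_n'-F,y).$$
Because of the repayment term in (1), the summed residual sees only the roughness of $y$, apart from one boundary term.

**Lemma 5.** Let $m\ge1$, let $y_n=P_ny$ for $n\le m$, and let $y_{m+1}\in\mathcal P_q$ be arbitrary. Then
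$$\Big|\sum_{n=1}^m\operatorname{Res}_n(y)+\int_{I_m}(D_m,y_{m+1})\Big|\le\sum_{n=1}^m\Big[(a_n+d_n)\sup_{I_n}|y-y_n|+d_n\|y_{n+1}-y_n\|_n\Big].$$

*Proof.* Since $y-y_n$ is orthogonal to $\mathcal P_q$ on $I_n$,
$$\operatorname{Res}_n(y-y_n)=([U]_n,(y-y_n)(t_{n-1}^+))-\int_{I_n}(F-F_n,y-y_n).$$
By (1), $\operatorname{Res}_n(y_n)=-\int_{I_n}(D_n,y_n)+\int_{I_{n-1}}(D_{n-1},y_n)$. Therefore
$$\sum_{n=1}^m\operatorname{Res}_n(y_n)+\int_{I_m}(D_m,y_{m+1})=\sum_{n=1}^m\int_{I_n}(D_n,y_{n+1}-y_n).$$
Apply Cauchy–Schwarz and (4). $\square$

## 4. Estimates for the coupling

For $t\in(0,T]$, let $n_i(t)$ be the index with $t\in I_{i,n_i(t)}$.

Let $j\sim i$. By (G), a step $I_{jl}$ that meets $\omega_{in}$ has length between $R^{-2}k_{in}$ and $R^2k_{in}$. So each window $\omega_{in}$ meets boundedly many neighbouring steps, and each step meets boundedly many neighbouring windows. We call this *bounded overlap*.

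**Lemma 6.** Let $\tau\in I_{in}$, $J=(t_{i,n-2},\tau]$, $j\sim i$ and $m=n_j(\tau)$. Then
$$k_{in}^{-1}\int_J|z_j-e_{jm}|^2\lesssim\sum_{l:\,I_{jl}\cap J\ne\emptyset}b_{jl}^2 .$$

*Proof.* On $J\cap I_{jl}$ write
$$z_j-e_{jm}=(z_j-e_{jl})-\sum_{p=l+1}^m(e_{jp}-e_{j,p-1}).$$
On $J\cap(-\infty,0]$ use the same formula with $l=0$, where the first term vanishes. All steps that occur meet $J$. Now use (4), (P) and bounded overlap. $\square$

Fix $t\in(0,T]$ and write $n_i=n_i(t)$. In the nonlinear case assume (2), with $c\le1$ to be chosen. Define
$$\mathcal A=\sum_i\sum_{n<n_i}a_{in}^2,\qquad\mathcal B=\sum_i\sum_{n\le n_i}(a_{in}^2+b_{in}^2),\qquad\mathcal D=\sum_{i,n:\ t_{in}\le t}d_{in}^2 .$$
By (6),
$$\mathcal B\lesssim\mathcal A+\mathcal D+\Theta.\tag{7}$$
The next lemma bounds $\mathcal D$ by $\mathcal B$ with a small factor.

**Lemma 7.** If $c$ is small enough, then
$$\mathcal D\lesssim\kappa^2\mathcal B+\Lambda\int_0^t|z|^2+\Theta.$$

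*Proof.* Let $\gamma_i(s)=g_i(s,z(s))$ for $s>0$, and $\gamma_i(s)=0$ otherwise. On $(0,T]$ we have $F=\gamma_i+u_i'+r_i$. Hence
$$d_{in}\lesssim k_{in}\delta_n(\gamma_i)+\theta_{in}+\theta_{i,n-1}.$$
For $n\ge2$ this follows from (3) and (T). For $n=1$ it follows from the definition of $\theta_{i1}$.

Consider a step with $t_{in}\le t$. Write $k=k_{in}$, $\omega=\omega_{in}$ and $G=g_i(t_{in},\cdot)$. For any continuous $v:\omega\to\mathbb B$, (H2) gives
$$|\gamma_i-G(v)|\le L_i(\Lambda|\omega|)^{1/2}|z|_i+L_i|z-v|_i\qquad\text{on }\omega.$$
By (3),
$$k^2\delta_n(\gamma_i)^2\lesssim\Lambda\int_\omega|z|_i^2+\kappa^2k^{-1}\int_\omega|z-v|_i^2+k\inf_{p\in\mathcal P_q}\int_\omega|G(v)-p|^2.\tag{8}$$
The first terms sum to $\lesssim\Lambda\int_0^t|z|^2$. It remains to choose $v$ so that the other two sum to $\lesssim\kappa^2\mathcal B$.

*Linear case.* Take $v_j=e_{j,n_j(t_{in})}$. Then $G(v)\in\mathcal P_q$, so the last term vanishes. Lemma 6 and bounded overlap handle the middle term.

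*Nonlinear case.* Let $k_j=k_{j1}$, which is comparable to every step of component $j$. Fix a smooth $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Define a smooth function $v$ on $(-\infty,t]$ by $v=0$ for $s\le0$ and
$$v_j(s)=e_{j,l-2}(s)+\chi\Big(\frac{s-t_{j,l-1}}{k_{jl}}\Big)(e_{j,l-1}-e_{j,l-2})(s),\qquad s\in I_{jl}.$$
Only projections of $z$ on steps inside $(0,t]$ occur. So (2) and (P) give $|v_j|\lesssim c\rho_j$. Fix $c$ so small that $v$ takes values in $\mathbb B$. By (4) and (P),
$$\sum_j\Big[k_j^{-1}\int_{-\infty}^t|z_j-v_j|^2+k_j^{2q+1}\int_{-\infty}^t|v_j^{(q+1)}|^2\Big]\lesssim\mathcal B.\tag{9}$$
This handles the middle term of (8).

For the last term we use a pointwise interpolation inequality, in the manner of Maz'ya and Shaposhnikova [18]. Put
$$\mathfrak m_i(s)=\sup_{h>0}\frac1h\int_{s-h}^s|v^{(q+1)}|_i .$$
Since $|v|_i\lesssim\rho_i$, Taylor's formula on $[s-h,s]$ and equivalence of norms on polynomials give
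$$h^l|v^{(l)}(s)|_i\lesssim\rho_i+h^{q+1}\mathfrak m_i(s)\qquad(1\le l\le q,\ h>0).$$
Optimizing in $h$ yields
$$|v^{(l)}(s)|_i\lesssim\rho_i^{1-l/(q+1)}\,\mathfrak m_i(s)^{l/(q+1)}.$$
This also holds for $l=q+1$, by continuity of $v^{(q+1)}$.

By the chain rule, $(G\circ v)^{(q+1)}$ is a sum of boundedly many terms $\partial_y^mG(v)[v^{(l_1)},\dots,v^{(l_m)}]$ with $l_1+\dots+l_m=q+1$. By (H3), each has norm
$$\lesssim L_i\rho_i^{1-m}\rho_i^{m-1}\mathfrak m_i=L_i\mathfrak m_i.$$
By (T), the last term of (8) is therefore $\lesssim\kappa^2k_i^{2q+1}\int_\omega\mathfrak m_i^2$. The Hardy–Littlewood maximal theorem gives
$$\int_{-\infty}^t\mathfrak m_i^2\lesssim\int_{-\infty}^t|v^{(q+1)}|_i^2.$$
Sum over $n$ and $i$, and use (G) and (9). $\square$

## 5. Proof of Theorem 2

The components have no common node at time $t$. We stop each at its last node before $t$ and estimate the unfinished steps separately. Put $z_i^n=U_{in}(t_{in})-u_i(t_{in})$ for $n\ge0$, and $x_i=\|e_{i,n_i}\|_{n_i}$. Define
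$$\mathcal Y=\sum_i|z_i^{n_i-1}|^2,\qquad\mathcal X=\sum_ix_i^2,\qquad\mathcal Q=\sum_ik_{i,n_i}^{-1}\int_{t_{i,n_i-2}}^t|z|_i^2,$$
and $\mathcal S=\mathcal B+\mathcal D+\mathcal X+\mathcal Q$. All these quantities are finite.

**Step 1: the unfinished steps.** Lemma 6 with $\tau=t$, together with (P), gives $\mathcal Q\lesssim\mathcal X+\mathcal B$.

Fix $i$ and let $m=n_i-1$. If $m=0$, then $x_i\le b_1$. Otherwise
$$x_i\lesssim b_{m+1}+\|z_i\|_m\le b_{m+1}+|z_i^m|+k_m\|z_i'\|_m .$$
On $I_m$ we have $z_i'=(U_m'-F_{m-1})+(F_{m-1}-F)+\gamma_i+r_i$, and $|\gamma_i|\le L_i|z|_i$. By (5),
$$k_m\|z_i'\|_m\lesssim a_m+d_{m-1}+d_m+\theta_m+\kappa\Big(k_m^{-1}\int_{I_m}|z|_i^2\Big)^{1/2}.$$
Thus $\mathcal X\lesssim\mathcal Y+\mathcal B+\mathcal D+\Theta+\kappa^2\mathcal Q$. With (7), we obtain
$$\mathcal S\lesssim\mathcal Y+\mathcal A+\mathcal D+\Theta+\kappa^2\mathcal S.\tag{10}$$

**Step 2: energy.** The function $u$ is continuous, so $z_i$ has jumps $[U]_n$. On each step,
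$$\tfrac12|z_i^n|^2-\tfrac12|z_i^{n-1}|^2+\tfrac12a_n^2=([U]_n,z_i(t_{n-1}^+))+\int_{I_n}(z_i',z_i)=\operatorname{Res}_n(z_i)+\int_{I_n}(\gamma_i+r_i,z_i).$$
Sum over $n\le m=n_i-1$. Lemma 5 with $y=z_i$ and $y_{m+1}=e_{m+1}$, together with (4) and (P), gives
$$\Big|\sum_{n\le m}\operatorname{Res}_n(z_i)\Big|\lesssim\sum_{n\le m}\big[(a_n+d_n)\theta_n+d_nb_{n+1}\big]+d_mx_i .$$
The sum of these bounds over $i$ is $\lesssim(\Theta+\mathcal D)^{1/2}\mathcal S^{1/2}$.

For the remaining term, extend each integral to the common time $t$ and use (H1):
$$\begin{aligned}\sum_i\int_0^{t_{i,n_i-1}}(\gamma_i+r_i,z_i)&=\int_0^t(g(s,z)+r,z)-\sum_i\int_{t_{i,n_i-1}}^t(\gamma_i+r_i,z_i)\\&\le\int_0^t(\mu|z|^2+\sigma)+\kappa\mathcal Q+\Theta^{1/2}\mathcal Q^{1/2}.\end{aligned}$$
Since $\sum_i|z_i^0|^2\le\Theta$, it follows that
$$\mathcal Y+\mathcal A\lesssim\Theta+\int_0^t(\mu|z|^2+\sigma)+(\Theta+\mathcal D)^{1/2}\mathcal S^{1/2}+\kappa\mathcal S.\tag{11}$$

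**Step 3: absorption.** Insert (11) in (10), use Young's inequality, and then apply Lemma 7:
$$\mathcal S\lesssim\Theta+\int_0^T\sigma+(\mu+\Lambda)\int_0^t|z|^2+\kappa\mathcal S .$$
Choose $\kappa_0=\kappa_0(q,\Delta,R)$ so that the last term can be absorbed. By (4) and (P), $|z(t)|^2\lesssim\mathcal X+\Theta$. The same estimates hold at all earlier times, so Gronwall's lemma gives
$$|z(t)|^2+\mathcal S\lesssim\varepsilon^2.\tag{12}$$

**Step 4: condition (2).** Suppose $C\varepsilon\le c\min_i\rho_i$. By left continuity there is a largest $t\in[0,T]$ for which (2) holds. Assume $t<T$.

If $t>0$, the times just after $t$ lie in step $n_i$ or step $n_i+1$ of component $i$.

- On step $n_i$, we have $\sup|z_i|\lesssim x_i+\theta_{n_i}\lesssim\varepsilon$ by (12).
- In the other case $t_{i,n_i}=t$, so $d_{n_i}$ is counted in $\mathcal D$. Then (6) and (12) give $b_{n_i+1}\lesssim\varepsilon$. On that step, $\sup|z_i|\lesssim x_i+b_{n_i+1}+\theta_{n_i+1}\lesssim\varepsilon$.

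If $t=0$, then $\sup_{I_1}|z_i|\lesssim b_1+\theta_1\lesssim\varepsilon$ by (6).

So, for $C$ large enough, $|z_i|\le C\varepsilon\le c\rho_i$ slightly beyond $t$ for every $i$. This contradicts the choice of $t$. $\square$

## 6. Proof of Theorem 1

Here $g(t,y)=Ay$. Whenever $r=0$, Theorem 2 applies with $\mu=\Lambda=\sigma=0$.

**(a)** Use the comparison function $0$. With $\mathsf K=\operatorname{diag}(k_{i1})$, the Taylor start gives
$$\Theta\lesssim\sum_{l=0}^q|\mathsf K^lA^lU^0|^2.$$
By (G) and (CFL), $k_{i1}^l|(Av)_i|\le\kappa R^{l-1}|\mathsf K^{l-1}v|_i$ for $l\ge1$. Hence $|\mathsf K^lAv|\lesssim|\mathsf K^{l-1}v|$ for $1\le l\le q$. By induction, $\Theta\lesssim|U^0|^2$.

**(b)** Use the exact solution. By (T), $\Theta\lesssim E(u)^2$.

**(c)** Estimate (12) at $t=T$ gives $\sum_{i,n}(a_{in}^2+d_{in}^2)\lesssim E(u)^2$. Between nodes,
$$\frac d{dt}(z,\varphi)=(U'-f(t,U),\varphi).$$
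Integrating and adding the jumps gives $(z(T),\psi)=\sum_{i,n}\operatorname{Res}_{in}(\varphi_i)$.

Let $\pi(t)=\sum_{l\le q}(T-t)^l(A^*)^l\psi/l!$ be the Taylor polynomial of $\varphi$ at $T$. Then
$$\sum_i\int_{I_{iM_i}}(D_{iM_i},\pi_i)=\sum_{l=0}^q(A^lw^l,\psi).$$
Apply Lemma 5 with $y=\varphi_i$, $m=M_i$ and $y_{m+1}=\pi_i$. The expressions inside the absolute values sum over $i$ to $(\widehat U-u(T),\psi)$. By (T) and (P),
$$\sum_{i,n}\Big[\sup_{I_{in}}|\varphi_i-y_{in}|^2+\|y_{i,n+1}-y_{in}\|_n^2\Big]\lesssim E(\varphi)^2 .$$
Cauchy–Schwarz completes the proof. $\square$

## 7. Discontinuous Galerkin methods on locally refined meshes

Consider $\partial_tw+\operatorname{div}\Phi(w)=0$ on the $d$-dimensional torus. Take a conforming, shape-regular simplicial mesh with element diameters $h_K\in[h_{\min},h]$. Quasi-uniformity is not assumed.

Let $H_K$ be the polynomials of degree at most $q$ on $K$, with the $L^2(K)$ norm, and let $\Pi$ be the $L^2$ projection onto $H$. Elements are neighbours if they share a face. On the union $\Gamma$ of the faces, let $\nu$ be the unit normal from the $-$ side to the $+$ side, let $[v]=v^--v^+$, and let $\{v\}$ be the average. The Lax–Friedrichs semidiscretization is
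$$(f(v),y)=\mathsf a(v,y):=\sum_K\int_K\Phi(v)\cdot\nabla y-\int_\Gamma\big(\{\Phi(v)\}\cdot\nu+\alpha[v]\big)\cdot[y].$$
Apply (1) with $U^0=\Pi w(0)$ and with $F_0$ the Taylor polynomial of $\Pi\partial_tw$ at $0$ of degree $q-1$.

**Corollary 8.** Assume (G) and $k_{Kn}\le c_1h_K$. The positive constants $c_1,C_1$ depend on the mesh and the steps only through shape regularity and $R$.

(a) Let $\Phi(w)=(S_1w,\dots,S_dw)$ with constant symmetric matrices $S_l$, let $\alpha>0$, and let $w(0)\in H^{q+1}$. Then, with $c_1,C_1$ independent of $T$ and $w$,
$$\sup_t\|U-\Pi w\|_{L^2}^2\le C_1\sum_Kh_K^{2q+1}\int_0^T|w|_{H^{q+1}(K)}^2\,dt .$$

(b) Let the equation be scalar, with $\Phi$ and $w$ smooth, and let $\alpha$ be a sufficiently large constant. If $h^{2q+1}\le c_1h_{\min}^d$, then
$$\sup_t\|U-w\|_{L^2}\le C_1h^{q+1/2}.$$

This is the classical rate for discontinuous Galerkin methods on general meshes [19]. Uniform partitions with $M_K=\lceil T/(c_1h_K)\rceil$ satisfy (G), with $R$ depending only on shape regularity. **In (b) we use these partitions**, or any others that also satisfy $k_{Kn}\le Rk_{Km}$. The rate is thus attained with $O(\sum_K(1+T/h_K))$ explicit element updates.

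*Proof.* Constants may now depend on the equation and on shape regularity, and in (b) also on $w$ and $T$. Take
$$u=\Pi w,\qquad\xi=u-w,\qquad\eta^2=\sum_Kh_K^{2q+1}|w|_{H^{q+1}(K)}^2,\qquad|y|_\Gamma^2=\int_\Gamma|[y]|^2.$$

*Hypotheses (H2) and (H3).* In (a), inverse and trace inequalities give $L_K\lesssim h_K^{-1}$, and $\Lambda=0$.

In (b), take $\rho_K=|K|^{1/2}$. Then $\|y\|_{L^\infty(K)}\lesssim\rho_K^{-1}|y_K|$, so for $y\in\mathbb B$ all arguments of $\Phi$ stay in a fixed interval. Differentiate $\mathsf a$ with respect to $v$, and bound all but one of the directions in $L^\infty$. This gives the derivative bounds in (H3) with $L_K\lesssim h_K^{-1}$. Since $\|u(t)-u(s)\|_{L^\infty}\lesssim\min(1,|t-s|)$, (H2) holds with $\Lambda\lesssim1$.

*The residual.* By consistency, $(r,y)=\mathsf a(u,y)-\mathsf a(w,y)$. The face terms are $\lesssim\eta|y|_\Gamma$. In (a) the volume terms vanish, because $\xi$ is orthogonal to $H_K$. In (b), $\Phi(u)-\Phi(w)=(c_K+O(h_K))\xi$ on $K$, with $c_K$ constant in space. The volume terms are then $\lesssim\|\xi\|_{L^2}|y|$. Hence
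$$|(r,y)|\lesssim\eta|y|_\Gamma\ \text{ in (a)},\qquad|(r,y)|\lesssim\eta(|y|_\Gamma+|y|)\ \text{ in (b)}.\tag{13}$$
Testing with $y_K=h_Kr_K$ gives $\sum_Kh_K|r_K|^2\lesssim\eta^2$.

*Hypothesis (H1).* In (a), integration by parts gives $(g,y)=-\alpha|y|_\Gamma^2$. With (13), (H1) holds for $\mu=0$ and $\sigma\lesssim\eta^2$.

In (b), we adapt the entropy calculation of Jiang and Shu [20]. Put $G(w,y)=\Phi(w+y)-\Phi(w)$ and $\Psi(w,y)=\int_0^yG(w,s)\,ds$. Since $|G(u,y)-G(w,y)|\lesssim h_K|y|$ pointwise on $K$, replacing $u$ by $w$ changes $(g,y)$ by $O(\|y\|_{L^2}^2)$. Moreover,
$$G(w,y)\cdot\nabla y=\operatorname{div}\Psi(w,y)-\partial_w\Psi\cdot\nabla w,\qquad|\partial_w\Psi|\lesssim y^2.$$
It follows that
$$(g,y)\le C\|y\|_{L^2}^2+\int_\Gamma\big([\Psi]-\{G\}[y]\big)\cdot\nu-\alpha|y|_\Gamma^2 .$$
The integrand is the trapezoidal-rule error for the Lipschitz function $G(w,\cdot)\cdot\nu$ between $y^+$ and $y^-$. It is therefore $O([y]^2)$, with a constant independent of $\alpha$. For large $\alpha$ we get $(g,y)\le C\|y\|_{L^2}^2-|y|_\Gamma^2$. With (13), (H1) holds for $\mu\lesssim1$ and $\sigma\lesssim\eta^2$.

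*Conclusion.* In (a), the equation converts time derivatives to space derivatives, so $\Theta+\int_0^T\sigma\lesssim\int_0^T\eta^2$. In (b), $\varepsilon\lesssim h^{q+1/2}$, and the mesh condition gives $C\varepsilon\le c\min_K\rho_K$. Theorem 2 proves both claims. $\square$

## 8. Scope

The constant $\kappa_0$ is not optimized, and I expect it to decrease quickly with $q$ because of the extrapolation. The results concern stability, accuracy and asymptotic cost, and make no claim about practical speed. Quadrature errors for nonpolynomial $f$ are not analysed. In the nonlinear case each component's steps must be quasi-uniform in time, and the error must remain in the range (2). In the linear case, (G) and (CFL) are the only conditions on the steps.
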